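\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,braket,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{On the exact switching of one photon by another\\ at a two-level system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong, Zhang and Amini computed the output of a two-level system driven by two photons of given pulse shapes. This paper treats the inverse problem of choosing the shapes so that one photon switches the other exactly. Two cases are considered. In Case 1 there is one channel and one two-level system. We prove that there are orthogonal pulses for which the presence of the first photon leaves the usual output mode of the second completely empty. Two scatterings and linear optics, including time reversal, then give a deterministic controlled-phase gate of fidelity exactly one, for any phase. One scattering never suffices. We also prove that perfect sorting of one- and two-photon Fock states needs exactly two scatterings. In Case 2 a two-level system is placed in each of two channels, and the pulses are found in closed form. The second photon exits before a fixed instant if the first is present, and after it otherwise. This gives a passive Bell measurement that succeeds with probability one although each photon is scattered only once. With retuned pulses it stays free of errors for every coupling efficiency above one half. Earlier schemes based on scattering from fixed two-level systems are approximate, or exact only in a limit.
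\end{abstract}

\textbf{keywords.} Quantum control, two-level system, two-photon scattering, controlled-phase gate, Bell measurement

\section{Introduction}

A two-level system coupled to a waveguide is nonlinear at the level of two photons, and its response depends strongly on their pulse shapes. Dong, Zhang and Amini \cite{DZA} expressed the steady-state output in terms of transfer functions, for two photons in one channel or in two, and illustrated it for Gaussian and rising exponential pulses. This forward problem is now well understood. Two-photon solutions are also given in \cite{Kojima,ShenFan}, and time-domain solutions for any number of photons in \cite{Roulet,Bouchereau}. The formulas show that the output photons are entangled in time. They leave open whether any choice of input makes the response an exact logical operation.

This question has been studied mainly by numerical optimization. Witthaut, Lukin and S{\o}rensen \cite{Witthaut} built a passive, error-free Bell analyzer from interferometers with an emitter in each arm. It is probabilistic, and is improved by concatenating stages. Ralph et al.\ \cite{Ralph} proposed to sort one- and two-photon states into orthogonal temporal modes with one scattering, and to make a gate by adding a mode-selective phase, time reversal and a second scattering. Yang et al.\ \cite{Yang} showed that this proposal leaves a photon in the wrong mode with positive probability, and asked whether that probability can vanish. Numerically they reached a sorting fidelity of $0.9223$ with one emitter, $0.9997$ with two identical emitters, and above $0.9999$ with two slightly different ones. With four scatterings they reached a nonlinear sign gate of fidelity $0.9995$. Pettersson et al.\ \cite{Pettersson} avoid mode-selective optics, and report a gate fidelity of $99.2\%$ and a Bell success probability of $99.6\%$ with $17$ scatterings. Other gates approach unit fidelity by using many interaction sites, extra cavities or modulated couplings \cite{Chudzicki,Brod,Tian,Heuck}; see \cite{Duda} for a recent account and \cite{Nielsen} for a sorting experiment. The approximate transfer of one photon to an orthogonal mode is studied in \cite{Hofmann,Lund}.

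We know of no exact gate, sorter or Bell analyzer that uses finitely many scatterings from undriven two-level systems with fixed couplings. In this paper all three are constructed, each with the least possible number of scatterings.
\begin{itemize}
\item One two-level system can switch one photon by another exactly (Theorem \ref{thm:pair}). This gives an exact controlled-phase gate with two scatterings, and one is not enough (Theorem \ref{thm:gate}).
\item No pulse is sorted perfectly by one scattering, which answers the question of \cite{Yang}. Two scatterings sort perfectly (Theorem \ref{thm:sort}).
\item With two systems in parallel, switching pulses exist in closed form, even with loss (Theorem \ref{thm:closed}). Four lossless systems, beam splitters and time-resolving detectors then perform a complete Bell measurement (Corollary \ref{cor:bell}).
\end{itemize}

The layout of our gate is that of \cite{Ralph}, and the interferometer is that of \cite{Witthaut}. The new step is to reduce the condition for an empty output mode to an ordinary differential equation. For identical photons this equation has no solution. For photons of different shapes it is linear in one of the pulses, and it can be solved.

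Section \ref{sec:pre} sets up the model and states this equation. Sections \ref{sec:one} and \ref{sec:two} treat the one-channel and two-channel cases, and Section \ref{sec:con} concludes. The longer proofs are in the appendices.

\section{Preliminary}\label{sec:pre}

\emph{Notation.} A prime or $\partial$ denotes the time derivative, a bar denotes complex conjugation, and $t\wedge s=\min\{t,s\}$. Inner products are antilinear in the first argument. The Sobolev space $H^1=H^1(\R)$ has norm $\|f\|_{H^1}^2=\|f\|^2+\|f'\|^2$, and its elements satisfy $\sup|f|^2\le\frac12\|f\|_{H^1}^2$. We write $x\vee y=x\otimes y+y\otimes x$.

\subsection{System and field}

There are $M$ channels with annihilation operators $b_j(t)$. Each of the first $m$ channels is \emph{coupled} to its own two-level system, initially in the ground state $\ket g$. The other channels are \emph{free}. As in \cite{DZA}, a coupled channel obeys
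\begin{equation}\label{qsde}
\dot\sigma_-=-\Big(\frac\kappa2+\ii\omega_d\Big)\sigma_-+\sqrt\kappa\,\sigma_zb,\qquad b_{\rm out}=\sqrt\kappa\,\sigma_-+b .
\end{equation}
A rotating frame removes the detuning $\omega_d$, and we choose the unit of time so that $\kappa=2$. A system that couples to two channels with rates $\kappa_1,\kappa_2$, as in \cite[Section 4]{DZA}, is included: the combination proportional to $\sqrt{\kappa_1}b_1+\sqrt{\kappa_2}b_2$ is coupled and the orthogonal one is free.

A pulse is an element $x$ of $\mathfrak h=L^2(\R,\mathbb C^M)$. Put $B^\dagger(x)=\sum_j\int x_j(t)b_j^\dagger(t)dt$ and $\ket{1_x}=B^\dagger(x)\ket0$. The filter
\[
(Rf)(t)=\int_{-\infty}^te^{-(t-r)}f(r)\,dr,\qquad R=(1+\partial)^{-1},
\]
is unitary from $L^2$ onto $H^1$. A single photon in the pulse $x$ leaves in the pulse $Gx$. Here $G$ is the identity on free channels and $G=I-2R$ on coupled ones, which is the all-pass transfer function $(s-1)/(s+1)$. On a coupled channel,
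\begin{equation}\label{alpha}
\alpha_j=Rx_j,\qquad x_j=\alpha_j'+\alpha_j,\qquad (Gx)_j=\alpha_j'-\alpha_j .
\end{equation}
For a second pulse $y$ we write $\beta_j=Ry_j$.

\subsection{Two-photon states}

A two-photon state $\ket\Psi$ is described by its amplitude $\bra0b_j(t)b_k(s)\ket\Psi$. Thus $\ket{1_x1_y}=B^\dagger(x)B^\dagger(y)\ket0$ has amplitude $x\vee y$. For $\|\xi\|=1$ we put $\ket{2_\xi}=\ket{1_\xi1_\xi}/\sqrt2$. Let $S$ be the steady-state input-output map on states of at most two photons, and let $T$ be the time reversal $(Tx)(t)=x(-t)$, applied to each photon.

\begin{lemma}\label{lem:S}
One has $S(x\vee y)=Gx\vee Gy-N(x\vee y)$, where the only nonzero components of the last term are
\begin{equation}\label{N}
N(x\vee y)_{jj}(t,s)=8\,e^{-|t-s|}\,(\alpha_j\beta_j)(t\wedge s),\qquad j\le m .
\end{equation}
The map $S$ is unitary, and $S^{-1}=TST$.
\end{lemma}

This lemma is known \cite{Kojima,Ralph}. A short derivation is included in Appendix \ref{app:pre}.

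\begin{remark}
Eq.\ \eqref{N} agrees with \cite[Lemma A.1]{DZA}, but not with the simplified form in Theorem 3.1 of the arXiv text. The last simplification there keeps only the delta part of the impulse response. For two photons in the pulse $\sqrt2e^t$, $t<0$, that form has both photons leave after $t=0$ with probability one, although the system can store only one of them.
\end{remark}

\subsection{Circuits and switching pairs}

A \emph{linear element} is a unitary operator on $\mathfrak h$, applied to each photon. An \emph{$n$-pass circuit} is a product $U_nSU_{n-1}\cdots SU_0$ with linear elements $U_k$. Our constructions use only beam splitters, a phase shift on one temporal mode \cite{Eckstein}, and time reversal \cite{Raymer}. These are the elements allowed in \cite{Ralph,Yang}, and we take them to be ideal.

Orthonormal pulses $(x,y)$ are called a \emph{switching pair} if
\begin{equation}\label{empty}
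B(Gy)\,S\ket{1_x1_y}=0 .
\end{equation}
Alone, the photon $y$ leaves in the mode $Gy$ with certainty. Eq.\ \eqref{empty} says that this mode is empty with certainty when $x$ is also present.

\begin{lemma}\label{lem:ode}
Let $x,y\in\mathfrak h$ with $\|y\|=1$. Eq.\ \eqref{empty} holds if and only if $x_j+\langle y,x\rangle y_j=0$ on every free channel and
\begin{equation}\label{ode}
(1-\partial^2)\big(\alpha_j+\langle y,x\rangle\beta_j\big)=8\,\bar\beta_j\,(\partial+2)(\alpha_j\beta_j)
\end{equation}
on every coupled channel, in the sense of distributions.
\end{lemma}

\begin{lemma}\label{lem:rank}
For all $x,y\in\mathfrak h$, the kernel $N(x\vee y)$ is either zero or of infinite rank.
\end{lemma}

Both lemmas are proved in Appendix \ref{app:pre}. By Lemma \ref{lem:rank}, two photons that interact at all leave in infinitely many modes. We therefore do not try to confine the output to a few modes. We only keep it out of one.

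\section{One-channel case}\label{sec:one}

The constructions in this section use a single two-level system. The impossibility statements hold for all $m$ and $M$.

\subsection{Existence of a switching pair}

\begin{theorem}\label{thm:pair}
For $m=M=1$ there is a switching pair $(x,y)$ of real, smooth pulses. The pulse $y$ has compact support. The pulse $x$ vanishes for large $t$ and is a multiple of $e^t$ for large $-t$.
\end{theorem}

The proof is given in Appendix \ref{app:pair}. It turns Eq.\ \eqref{ode} into a Schr\"odinger equation with eigenvalue $-1$. A winding argument then meets the eigenvalue condition and the orthogonality condition together.

\subsection{The controlled-phase gate}

A circuit \emph{realizes the controlled phase $\varphi$} on orthonormal pulses $x,y$ if, for some pulses $\tilde x,\tilde y$, it maps
\[
\ket0\mapsto\ket0,\quad\ket{1_x}\mapsto\ket{1_{\tilde x}},\quad\ket{1_y}\mapsto\ket{1_{\tilde y}},\quad\ket{1_x1_y}\mapsto e^{\ii\varphi}\ket{1_{\tilde x}1_{\tilde y}} .
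\]
For dual-rail qubits, $x$ and $y$ are the logical-one rails, and $\varphi=\pi$ is the CZ gate.

\begin{theorem}\label{thm:gate}
Let $e^{\ii\varphi}\ne1$.
\begin{enumerate}
\item[(i)] A two-pass circuit with $m=M=1$ realizes the controlled phase $\varphi$, with $\tilde x=x$ and $\tilde y=y$.
\item[(ii)] No one-pass circuit realizes it, for any pulses.
\item[(iii)] If $x$ and $y$ vanish on a common half-line, then no circuit with time-invariant linear elements realizes it, for any finite number of passes.
\end{enumerate}
\end{theorem}

{\it Proof.} (i) Take a switching pair $(x,y)$. For a unit pulse $v$, let $P_v(\varphi)=I+(e^{\ii\varphi}-1)\ket v\!\bra v$. Consider
\begin{equation}\label{gate}
\mathcal C=P_y(\varphi)\;TST\;P_{Gy}(-\varphi)\;S ,
\end{equation}
and recall that $TST=S^{-1}$. The element $P_{Gy}(-\varphi)$ fixes $S\ket{1_x}$, because $Gx\perp Gy$. It multiplies $S\ket{1_y}$ by $e^{-\ii\varphi}$. By Eq.\ \eqref{empty}, it fixes $S\ket{1_x1_y}$. Hence $\mathcal C$ fixes $\ket{1_x}$ and $\ket{1_y}$, and multiplies $\ket{1_x1_y}$ by $e^{\ii\varphi}$.

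(ii) Absorb $U_0$ into the pulses and cancel $U_1$. The requirement becomes $N(x\vee y)=(1-e^{\ii\varphi})\,Gx\vee Gy$. The right side has rank two, which contradicts Lemma \ref{lem:rank}.

Part (iii) is proved in Appendix \ref{app:lti}. $\square$

\begin{remark}
Part (iii) shows that, for such pulses, an exact gate needs a time-dependent element. It is a wave-packet counterpart of the argument in \cite{Xu} that a localized scatterer cannot avoid frequency mixing.
\end{remark}

\subsection{Identical photons}

We now turn to the sorting problem of \cite{Ralph,Yang}. Define
\begin{equation}\label{star}
\alpha_*(t)=\sqrt{3/8}\,\sech t,\qquad \xi_*=\alpha_*'+\alpha_*=\sqrt{3/8}\;e^{-t}\sech^2t ,
\end{equation}
so that $\|\xi_*\|=\|\alpha_*\|_{H^1}=1$.

\begin{theorem}\label{thm:sort}
\begin{enumerate}
\item[(i)] For every unit pulse $\xi$, one has $B(G\xi)S\ket{2_\xi}\neq0$. Thus one pass cannot send $\ket{1_\xi}$ and $\ket{2_\xi}$ into orthogonal sets of modes.
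\item[(ii)] For every unit pulse $\xi$, one has $\big|1-\bra{2_{G\xi}}S\ket{2_\xi}\big|\le\frac32$. For $\xi_*$ in a coupled channel, the overlap equals $-\frac12$ and the bound is attained.
\item[(iii)] For $m=1$ and $M=2$, there are orthonormal pulses $\xi,\tilde\xi$ and a two-pass circuit that maps $\ket{1_\xi}\mapsto\ket{1_{\tilde\xi}}$ and $\ket{2_\xi}\mapsto\ket{2_\xi}$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix \ref{app:sort}.

\begin{remark}
Part (ii) shows that the parameter $\eta$ of \cite{Ralph} has maximum $3/4$, the ceiling observed there numerically. The circuit in part (iii) is its own inverse. Applying it before and after $P_\xi(\pi/2)$ gives an exact nonlinear sign gate with four passes.
\end{remark}

\section{Two-channel case}\label{sec:two}

The pulses of Theorem \ref{thm:pair} are not explicit. Explicit pulses exist when two identical systems are placed in the arms $b_1,b_2$ of a balanced Mach--Zehnder interferometer, whose input and output ports are $b_\pm=(b_1\pm b_2)/\sqrt2$.

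In this section we also allow loss. Each system has total decay rate $2$. A fraction $\rho\in(\frac12,1]$ of the decay goes into its arm, and the rest into an unobserved channel with vacuum input.

\subsection{The output field state}

Put $\lambda=2\rho-1$, $a=\lambda/\rho$, and
\[
I_0=\int_0^1z^{a-1}(1-z)^2e^{-2z}dz,\quad I_1=\int_0^1z^{2a-1}e^{-2z}dz,\quad I_2=\int_0^1z^{a+1}e^{-2z}dz .
\]
Let $c=(2\rho I_0)^{-1/2}$. Define pulses that vanish for $t>0$ and are given for $t\le0$ by
\begin{equation}\label{pulses}
x_0(t)=2\rho c\,e^{\lambda t}\big(1-e^{2\rho t}\big)\exp\big(-e^{2\rho t}\big),\qquad y_0(t)=\sqrt{2\lambda}\,e^{\lambda t}.
\end{equation}
Both have unit norm; for $x_0$, substitute $z=e^{2\rho t}$. When $\rho=1$, $y_0$ is the rising exponential that excites a two-level system fully \cite{Stobinska}.

\begin{theorem}\label{thm:closed}
Let $x_0$ enter at port $+$ and $y_0$ at port $-$.
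\begin{enumerate}
\item[(i)] A photon sent alone, if it is not lost, leaves by the port of the same sign. The photon $y_0$ then leaves at a positive time.
\item[(ii)] If both photons are sent and neither is lost, one leaves by each port. The photon at port $-$ leaves at a negative time.
\end{enumerate}
In particular, for $\rho=1$ the two inputs form a switching pair.
\end{theorem}

{\it Proof.} Let $\alpha=Rx_0$ and $\beta=Ry_0$. For $t\le0$, differentiation confirms that
\[
\alpha(t)=c\,e^{\lambda t}\exp(-e^{2\rho t}),\qquad\beta(t)=\frac{\sqrt{2\lambda}}{2\rho}\,e^{\lambda t}.
\]
For $t\geq0$, $\alpha(t)=\alpha(0)e^{-t}$ and $\beta(t)=\beta(0)e^{-t}$.

The coupled channel of system $j$ is $\sqrt\rho\,b_j+\sqrt{1-\rho}\,b_{j,\rm loss}$. So each scattered photon picks up a factor $\sqrt\rho$ at the input and another at the guided output. The arms are identical, so a single photon keeps its port. Its output pulse is $\nu_x=x_0-2\rho\alpha$ or $\nu_y=y_0-2\rho\beta$:
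\begin{equation}\label{nu}
\nu_x(t)=\begin{cases}-2\rho\,e^{2\rho t}\alpha(t),&t<0,\\-2\rho\,\alpha(0)e^{-t},&t>0,\end{cases}
\qquad
\nu_y(s)=\begin{cases}0,&s<0,\\-2\rho\,\beta(0)e^{-s},&s>0.\end{cases}
\end{equation}
This proves (i).

In the arms the two inputs are $x_0\mathbf e_+$ and $y_0\mathbf e_-$, where $\mathbf e_\pm=(1,\pm1)/\sqrt2$. By Eq.\ \eqref{N}, the guided part of the nonlinear term is
\[
4\rho^2e^{-|t-s|}(\alpha\beta)(t\wedge s)\,\mathrm{diag}(1,-1).
\]
Since $\mathrm{diag}(1,-1)=\mathbf e_+\vee\mathbf e_-$, the part of the output with no photon lost is $\iint\psi(t,s)b_+^\dagger(t)b_-^\dagger(s)\ket0dt\,ds$, where
\begin{equation}\label{psi}
\psi(t,s)=\nu_x(t)\nu_y(s)-4\rho^2e^{-|t-s|}(\alpha\beta)(t\wedge s).
\end{equation}
Let $s>0$. If $t<0$, both terms of this difference equal $4\rho^2\beta(0)e^{2\rho t}\alpha(t)e^{-s}$, because $1+\lambda=2\rho$. If $t>0$, both equal $4\rho^2\alpha(0)\beta(0)e^{-t-s}$. Hence $\psi(t,s)=0$ for $s>0$, which proves (ii). $\square$

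\subsection{A passive Bell measurement}

Take two copies of the interferometer, labelled $0$ and $1$. Qubit $A$ has value $r$ when a photon $x_0$ enters port $+$ of copy $r$. Qubit $B$ has value $r$ when a photon $y_0$ enters port $-$ of copy $r$. Mix the two $+$ outputs on a balanced (Hadamard) beam splitter, and likewise the two $-$ outputs. Detect all four resulting channels. Let $k_\pm\in\{0,1\}$ label the detector that clicks in each pair, and let $s$ be the time of the click in the $-$ pair.

\begin{corollary}\label{cor:bell}
Whenever no photon is lost, there is one click in each pair, and the following rule identifies the Bell state without error:
\[
\begin{array}{c|cc}
&k_+=k_-&k_+\ne k_-\\\hline
s<0&\ket{00}+\ket{11}&\ket{00}-\ket{11}\\
s>0&\ket{01}+\ket{10}&\ket{01}-\ket{10}
\end{array}
\]
The success probability, averaged over the four Bell states, is
\begin{equation}\label{success}
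P(\rho)=(2\rho-1)\,\frac{2I_1+\rho e^{-2}}{2I_0}.
\end{equation}
In particular, $P(1)=1$.
\end{corollary}

{\it Proof.} For $\ket{00}$ and $\ket{11}$ the photons meet in one copy. The temporal amplitude is then $\psi$, which is supported in $s<0$. For $\ket{01}$ and $\ket{10}$ it is $\nu_x(t)\nu_y(s)$, which is supported in $s>0$. The copy labels are unchanged. So each Bell state becomes the same Bell state of the labels, multiplied by one temporal amplitude. The sign of $s$ gives its $Z\otimes Z$ eigenvalue, and $(-1)^{k_++k_-}$ gives its $X\otimes X$ eigenvalue.

With $z=e^{2\rho t}$, Eq.\ \eqref{nu} gives $\|\nu_y\|^2=\lambda$ and $\|\nu_x\|^2=(I_2+\rho e^{-2})/I_0$. For $s<0$ only the second term of Eq.\ \eqref{psi} remains. Integrating over the later of the two times gives
\[
\|\psi\|^2=8\rho^4\int_{-\infty}^0(\alpha\beta)^2(t)\,(2-e^{2t})\,dt=\lambda\,\frac{2I_1-I_2}{I_0}.
\]
Eq.\ \eqref{success} is the mean of $\|\psi\|^2$ and $\|\nu_x\|^2\|\nu_y\|^2$. For $\rho=1$ one has $I_0=(1-e^{-2})/4$ and $I_1=(1-3e^{-2})/4$, so $P(1)=1$. $\square$

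\begin{remark}
The analyzer needs no modulator, mode filter, time reversal, ancillary photon or number-resolving detector. In exchange, the two qubits must be supplied in the different shapes \eqref{pulses}, whereas \cite{Witthaut,Yang,Pettersson} use identical photons.
\end{remark}

\subsection{Example}

For $\rho=1$ and a general decay rate $\kappa$, the pulses \eqref{pulses} are, for $t\le0$,
\[
x_0(t)=2\sqrt{\frac{\kappa}{1-e^{-2}}}\;e^{\kappa t/2}\big(1-e^{\kappa t}\big)\exp\big(-e^{\kappa t}\big),\qquad y_0(t)=\sqrt\kappa\,e^{\kappa t/2}.
\]
With this pair, the gate \eqref{gate} is fully explicit. By Theorem \ref{thm:closed}, the element $P_{Gy}(-\varphi)$ can be replaced by a phase $e^{-\ii\varphi}$ on port $-$ that is switched on at $t=0$. The element $P_y(\varphi)$ can be replaced by a constant phase on that port. No mode-selective element is then needed.

\section{Conclusion}\label{sec:con}

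The two-photon response of a two-level system can be made an exact switch by a suitable choice of input pulses. As a result, the least number of passes is two for an exact controlled-phase gate and two for an exact photon sorter, and one passive pass suffices for a complete Bell measurement. These statements hold in the Markov model \eqref{qsde} with ideal linear elements. Loss has been treated only in Section \ref{sec:two}, and dephasing and timing jitter have not been treated. It remains open whether the nonlinear sign gate can be realized with fewer than four passes.

\appendix

\section{Proofs of Lemmas \ref{lem:S}--\ref{lem:rank}}\label{app:pre}

Different channels evolve independently, so we work on one coupled channel. Let $k_\tau(t)=e^{\tau-t}$ for $t>\tau$ and $k_\tau(t)=0$ otherwise. For $\alpha,\beta,f\in H^1$, put $w=(\partial+2)(\alpha\beta)\in L^1\cap L^2$. Direct integration gives
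\begin{equation}\label{id}
e^{-|t-s|}(\alpha\beta)(t\wedge s)=\int k_\tau(t)k_\tau(s)w(\tau)\,d\tau,\qquad\int k_\tau(t)(f'-f)(t)\,dt=-f(\tau).
\end{equation}
Hence, for $f,g\in H^1$,
\begin{equation}\label{form}
\iint N(x\vee y)(t,s)\,(f'-f)(t)\,(g'-g)(s)\,dt\,ds=8\int wfg .
\end{equation}

{\it Proof of Lemma \ref{lem:S}.} Since $\bra{0g}\sigma_z(t)=-\bra{0g}$, Eq.\ \eqref{qsde} gives $\bra{0g}\sigma_-(t)\ket{1_xg}=-\sqrt2\,\alpha(t)$. Let $\ket\Phi=\ket{1_x1_yg}$, $\nu_x=Gx$ and $\nu_y=Gy$. Note that $b(t)\ket\Phi=x(t)\ket{1_yg}+y(t)\ket{1_xg}$.

Fix $s$, and for $t>s$ put $F(t)=\bra{0g}\sigma_-(t)b_{\rm out}(s)\ket\Phi$. The operator $b(t)$ commutes with $b_{\rm out}(s)$, and $\sigma_-^2=0$. Therefore
\[
F'=-F-\sqrt2\,[x(t)\nu_y(s)+y(t)\nu_x(s)],\qquad F(s+)=-\sqrt2\,(x\beta+y\alpha)(s).
\]
The solution is
\[
F(t)=-\sqrt2\,[\alpha(t)\nu_y(s)+\beta(t)\nu_x(s)]-4\sqrt2\,e^{s-t}(\alpha\beta)(s).
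\]
The output amplitude is $\bra{0g}b_{\rm out}(t)b_{\rm out}(s)\ket\Phi=\sqrt2F(t)+x(t)\nu_y(s)+y(t)\nu_x(s)$. This gives Eq.\ \eqref{N}.

By linearity, for a symmetric amplitude $f$,
\begin{equation}\label{Ngen}
(Nf)(t,s)=4e^{-|t-s|}A_f(t\wedge s),\qquad A_f(t)=\big((R\otimes R)f\big)(t,t).
\end{equation}
Thus $\langle Nf,Nh\rangle=16\langle A_f,A_h\rangle$. With unitary Fourier transforms,
\[
\hat A_f(\Omega)=\frac1{\sqrt{2\pi}}\int\frac{\hat f(\omega,\Omega-\omega)}{(1+\ii\omega)(1+\ii(\Omega-\omega))}\,d\omega .
\]
The integral of $(1+\omega^2)^{-1}(1+(\Omega-\omega)^2)^{-1}$ over $\omega$ is $2\pi/(4+\Omega^2)$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{decay}
\|Nf\|^2\le\iint\frac{16\,|\hat f(\omega_1,\omega_2)|^2}{4+(\omega_1+\omega_2)^2}\,d\omega_1d\omega_2 ,
\end{equation}
and $N$ is bounded. By Eq.\ \eqref{form} and integration by parts,
\begin{align*}
\langle S(y\otimes y),S(x\otimes x)\rangle
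&=\langle y,x\rangle^2-4\!\int\!\bar\beta^2(\partial+2)\alpha^2-4\!\int\!\alpha^2(\partial+2)\bar\beta^2+16\!\int\!\bar\beta^2\alpha^2\\
&=\langle y,x\rangle^2 .
\end{align*}
The squares $x\otimes x$ span a dense subspace of the symmetric amplitudes, so $S^\dagger S=I$.

By Eq.\ \eqref{Ngen}, the kernel of $N$ from $(u,v)$ to $(t,s)$ is $4e^{u+v-t-s}$ when $\max\{u,v\}<t\wedge s$, and zero otherwise. It is real and invariant under $(t,s,u,v)\mapsto(-u,-v,-t,-s)$. Hence $N^\dagger=TNT$. Also $G^\dagger=TGT$, since $G$ is a real convolution. So $S^\dagger=TST$ is an isometry too, and $S$ is unitary. $\square$

{\it Proof of Lemma \ref{lem:ode}.} The left side of Eq.\ \eqref{empty} is a one-photon vector. Its pulse $h$ is obtained by integrating the output amplitude against $\overline{Gy}$ in one variable. On a free channel, $h_j=x_j+\langle y,x\rangle y_j$. On a coupled channel, Eq.\ \eqref{id} gives
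\[
h_j=(\partial-1)\big(\alpha_j+\langle y,x\rangle\beta_j\big)+8R\big(\bar\beta_j(\partial+2)(\alpha_j\beta_j)\big).
\]
Applying $1+\partial$, which is injective on $L^2$, shows that $h_j=0$ is equivalent to Eq.\ \eqref{ode}. $\square$

{\it Proof of Lemma \ref{lem:rank}.} If the kernel is nonzero, then $w\ne0$ on some coupled channel. Given $n$, choose $n$ distinct Lebesgue points of $w$ at which $w\neq0$. Around them choose real bump functions $f_1,\dots,f_n$ with disjoint supports, so narrow that $\int wf_k^2\ne0$. On these functions the form \eqref{form} is a nonsingular diagonal matrix. So the rank is at least $n$. $\square$

\section{Proof of Theorem \ref{thm:pair}}\label{app:pair}

By Lemma \ref{lem:ode} and the unitarity of $R$, it suffices to find real $\alpha,\beta\in H^1$ with $\alpha\ne0$, $\|\beta\|_{H^1}=1$, $\langle\beta,\alpha\rangle_{H^1}=0$ and
\begin{equation}\label{lin}
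\alpha-\alpha''=2q\alpha'+(q'+4q)\alpha,\qquad q=4\beta^2 .
\end{equation}
This equation is linear in $\alpha$, so $\alpha$ can be normalized afterwards.

\emph{Step 1: a Schr\"odinger equation.} Put $Q(t)=\int_{-\infty}^tq$ and $\alpha=e^{-Q}u$. Then $\alpha''+2q\alpha'+q'\alpha=e^{-Q}(u''-q^2u)$, and Eq.\ \eqref{lin} becomes
\begin{equation}\label{schr}
-u''+V(q)u=-u,\qquad V(q)=q^2-4q .
\end{equation}
Let $\beta\in C_c^\infty$ be real with $\|\beta\|_{H^1}=1$. Then $0\le q\le2$, and $V$ is decreasing on $[0,2]$. The potential $V(q)$ is smooth, compactly supported, nonpositive and not identically zero.

We use the following standard facts \cite{RS}. For such a potential on the line, $-\partial^2+V(q)$ has a lowest eigenvalue $E(\beta)<0$. It is isolated and simple, with a positive normalized eigenfunction $u_\beta$. Both $E(\beta)$ and $u_\beta\in L^2$ depend continuously on the potential in the supremum norm.

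The eigenvalue equation then gives continuity of $u_\beta$ in $H^2$. So $\alpha_\beta=e^{-Q}u_\beta\in H^1$ depends continuously on $\beta\in H^1$. Define
\[
F(\beta)=E(\beta)+1+\ii\,\langle\beta,\alpha_\beta\rangle_{H^1}.
\]
We need a zero of $F$. Since $q$ is even in $\beta$, we have $F(-\beta)=\overline{F(\beta)}$.

\emph{Step 2: a circle on which $E<-1$.} Let $u_0=\sech t$. For $\phi=\alpha_*$ from Eq.\ \eqref{star}, one has $2\phi^2=\frac34\sech^2t$, and
\[
\int\big[u_0'^2+u_0^2+V(2\phi^2)u_0^2\big]=\frac83+\frac9{16}\cdot\frac{16}{15}-3\cdot\frac43=-\frac{11}{15}.
\]
By density, the left side is still negative for some real $\phi=\phi_1\in C_c^\infty$ with $\|\phi_1\|_{H^1}=1$. Let $\phi_2$ be a translate of $\phi_1$ with disjoint support, and put
\[
\beta_\theta=\phi_1\cos\theta+\phi_2\sin\theta .
\]
This is a unit vector of $H^1$. For each $\theta$, the inequality $4\beta_\theta^2\ge2\phi_k^2$ holds on all of $\R$ for $k=1$ or for $k=2$. Use $u_0$ or its translate as a trial function. Since $V$ is decreasing, $E(\beta_\theta)<-1$ for every $\theta$.

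\emph{Step 3: a circle on which $E>-1$.} For $\ell\ge1$, let $\beta_{\theta,\ell}$ be $\beta_\theta(t/\ell)$ normalized in $H^1$. Before normalization its squared norm is at least $\ell\|\phi_1\|^2$. Hence $\sup\beta_{\theta,\ell}^2\to0$ as $\ell\to\infty$, uniformly in $\theta$. Since $E(\beta)\ge-16\sup\beta^2$, there is an $L>1$ with $E(\beta_{\theta,L})>-1$ for every $\theta$.

\emph{Step 4: a zero between the circles.} Suppose that $F(\beta_{\theta,\ell})$ has no zero on the strip $\R\times[1,L]$. Then it has a continuous argument $\vartheta(\theta,\ell)$ there. Because $\beta_{\theta+\pi,\ell}=-\beta_{\theta,\ell}$, the sum $\vartheta(\theta,\ell)+\vartheta(\theta+\pi,\ell)$ lies in $2\pi\mathbb Z$. It is therefore constant on the strip.

On the edge $\ell=L$ we have $\mathrm{Re}\,F>0$. So $\vartheta$ stays within $\pi/2$ of one even multiple of $\pi$, and the constant lies in $4\pi\mathbb Z$. On the edge $\ell=1$ we have $\mathrm{Re}\,F<0$. So $\vartheta$ stays within $\pi/2$ of one odd multiple of $\pi$, and the constant lies in $2\pi+4\pi\mathbb Z$. This is a contradiction.

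At a zero of $F$, put $y=\beta'+\beta$ and $x=\alpha'+\alpha$, where $\alpha=\alpha_\beta/\|\alpha_\beta\|_{H^1}$. The function $\alpha$ is smooth by Eq.\ \eqref{lin}. It is a multiple of $e^t$ to the left of the support of $\beta$, and a multiple of $e^{-t}$ to the right. This gives the stated form of $x$. $\square$

\section{Proof of Theorem \ref{thm:gate}(iii)}\label{app:lti}

Let $\mathcal C$ be an $n$-pass circuit whose linear elements commute with time shifts, and let $W=U_nG\cdots GU_0$ be its action on one photon. Let $\Pi_\Omega$ project onto total frequencies $|\omega_1+\omega_2|\ge\Omega$. It commutes with every factor of $\mathcal C$. Replacing the factors $S$ by $G\otimes G$ one at a time, and using Eq.\ \eqref{decay}, gives
\[
\|(\mathcal C-W\otimes W)\Pi_\Omega\|\le\frac{4n}{\sqrt{4+\Omega^2}} .
\]
If $\mathcal C$ realizes the phase $\varphi$, then $f=x\vee y$ satisfies $\mathcal Cf=e^{\ii\varphi}(W\otimes W)f$. Hence
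\[
|e^{\ii\varphi}-1|\,\|\Pi_\Omega f\|\le\frac{4n}{\sqrt{4+\Omega^2}}\,\|\Pi_\Omega f\| ,
\]
and $\Pi_\Omega f=0$ for large $\Omega$.

For compactly supported $g$, the function $\tau\mapsto\langle g,f(\cdot+\tau,\cdot+\tau)\rangle$ is then band-limited, and so entire. By the hypothesis on $x$ and $y$ it vanishes on a half-line, so it vanishes identically. Thus $f=0$, a contradiction. $\square$

\section{Proof of Theorem \ref{thm:sort}}\label{app:sort}

\emph{Part (i).} Suppose that $B(G\xi)S\ket{2_\xi}=0$, and apply Lemma \ref{lem:ode} with $x=y=\xi$. The free components of $\xi$ vanish. On each coupled channel,
\[
\alpha-\alpha''=8|\alpha|^2(\alpha'+\alpha),
\]
so $\alpha\in H^2$. Multiply by $\bar\alpha'$, take the real part and integrate. Every term but one is a total derivative, and what remains is $\int|\alpha|^2|\alpha'|^2=0$. Thus $\alpha^2$ is constant, and $\alpha=0$. This contradicts $\|\xi\|=1$.

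\emph{Part (ii).} By Eq.\ \eqref{form},
\[
1-\bra{2_{G\xi}}S\ket{2_\xi}=\sum_{j\le m}Z(\alpha_j),\qquad Z(\alpha)=4\int\bar\alpha^2(\partial+2)\alpha^2 .
\]
By homogeneity it suffices to prove $|Z(\alpha)|\le\frac32$ when $\|\alpha\|_{H^1}=1$. Put $r=|\alpha|$, $J=\mathrm{Im}(\bar\alpha\alpha')$ and $\delta=\int_{r>0}J^2/r^2$. Then
\[
\|r\|_{H^1}^2=1-\delta,\qquad Z=8\int r^4+8\ii\int r^2J .
\]
The inequality of Sz.-Nagy \cite{Nagy} states that $\int r^4\le3^{-1/2}\|r'\|\,\|r\|^3$. Maximizing its right side at fixed $H^1$ norm gives $\int r^4\le\frac3{16}(1-\delta)^2$. By the Cauchy--Schwarz inequality,
\[
\Big(\int r^2J\Big)^2\le\delta\int r^6\le\frac{\delta(1-\delta)}2\int r^4 .
\]
Therefore $|Z|^2\le\frac94(1-\delta)^3(1+\frac53\delta)$. This is at most $\frac94$, since $1+\frac53\delta\le(1+\delta)^3$. Finally, $Z(\alpha_*)=8\int\alpha_*^4=\frac32$.

\emph{Part (iii).} As in \cite{Yang}, we decompose the output into the eigenmodes of its amplitude. A sign change of one eigenmode leaves the two-photon output unchanged. We choose the input so that the same sign change moves the one-photon output to an orthogonal mode.

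Let $\xi_\theta=(\xi_*\cos\theta,\xi_*\sin\theta)$, where the second channel is free, and let $\nu_\theta=G\xi_\theta$. Regard $\Psi_\theta=S(\xi_\theta\otimes\xi_\theta)$ as an integral operator on $\mathfrak h$. It is real and symmetric, with Hilbert--Schmidt norm one. By Eq.\ \eqref{id},
\[
\Psi_\theta=\ket{\nu_\theta}\!\bra{\nu_\theta}-K\cos^2\theta,\qquad K=8\int\alpha_*(\tau)\xi_*(\tau)\ket{k_\tau}\!\bra{k_\tau}d\tau\ge0 ,
\]
where $K$ acts on the coupled channel.

The quadratic form of $\Psi_\theta$ is nonpositive on $\nu_\theta^\perp$. For $0<\theta\le\pi/2$ it is positive at $(0,\xi_*)$. So $\Psi_\theta$ has exactly one positive eigenvalue, which is simple and isolated. Let $v_\theta$ be a real unit eigenvector for it. Then $p(\theta)=\langle v_\theta,\nu_\theta\rangle^2$ is continuous on $(0,\pi/2]$, and $p(\pi/2)=1$.

Split $\nu_\theta$ into its parts along $v_\theta$ and orthogonal to it. With $Z(\alpha_*)=\frac32$, this gives
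\[
1-\tfrac32\cos^4\theta=\langle\nu_\theta,\Psi_\theta\nu_\theta\rangle\ge-\big(1-p(\theta)\big)\|\Psi_\theta\|_{\rm op}.
\]
By Lemma \ref{lem:rank}, $\Psi_0$ has infinite rank, so $\|\Psi_0\|_{\rm op}<1$. As $\theta\to0$, the left side tends to $-\frac12$ and $\|\Psi_\theta\|_{\rm op}\to\|\Psi_0\|_{\rm op}$. Hence $p(\theta)<\frac12$ for small $\theta$. By continuity, $p(\theta)=\frac12$ for some $\theta$.

Fix this $\theta$, and put $\xi=\xi_\theta$ and $D=I-2\ket{v_\theta}\!\bra{v_\theta}$. Since $D\Psi_\theta D=\Psi_\theta$, the two-pass circuit $TST\,D\,S=S^{-1}DS$ fixes $\ket{2_\xi}$. It maps $\ket{1_\xi}$ to $\ket{1_{\tilde\xi}}$ with $\tilde\xi=G^{-1}D\nu_\theta$, and $\langle\xi,\tilde\xi\rangle=1-2p(\theta)=0$. $\square$

\begin{thebibliography}{99}

\bibitem{DZA} Z. Dong, G. Zhang and N. H. Amini, On the response of a two-level system to two-photon inputs, arXiv:1801.03675.

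\bibitem{Kojima} K. Kojima, H. F. Hofmann, S. Takeuchi and K. Sasaki, Nonlinear interaction of two photons with a one-dimensional atom: spatiotemporal quantum coherence in the emitted field, Phys. Rev. A 68, 013803 (2003).

\bibitem{ShenFan} J.-T. Shen and S. Fan, Strongly correlated two-photon transport in a one-dimensional waveguide coupled to a two-level system, Phys. Rev. Lett. 98, 153003 (2007).

\bibitem{Roulet} A. Roulet and V. Scarani, Solving the scattering of $N$ photons on a two-level atom without computation, arXiv:1603.02804.

\bibitem{Bouchereau} Y. Bouchereau, L. Weitzel, V. Thiel, V. Parigi, M. Walschaers and N. Treps, Temporal modes of quantum states of light scattered by a two-level system, arXiv:2606.29974.

\bibitem{Witthaut} D. Witthaut, M. D. Lukin and A. S. S{\o}rensen, Photon sorters and QND detectors using single photon emitters, EPL 97, 50007 (2012).

\bibitem{Ralph} T. C. Ralph, I. S\"ollner, S. Mahmoodian, A. G. White and P. Lodahl, Photon sorting, efficient Bell measurements and a deterministic CZ gate using a passive two-level nonlinearity, Phys. Rev. Lett. 114, 173603 (2015).

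\bibitem{Yang} F. Yang, M. M. Lund, T. Pohl, P. Lodahl and K. M{\o}lmer, Deterministic photon sorting in waveguide QED systems, Phys. Rev. Lett. 128, 213603 (2022).

\bibitem{Pettersson} L. A. Pettersson, V. R. Christiansen, K. M{\o}lmer and A. S. S{\o}rensen, High fidelity photon-photon gates by scattering off a two-level quantum emitter, arXiv:2603.10805.

\bibitem{Chudzicki} C. Chudzicki, I. L. Chuang and J. H. Shapiro, Deterministic and cascadable conditional phase gate for photonic qubits, arXiv:1202.6640.

\bibitem{Brod} D. J. Brod and J. Combes, Passive CPHASE gate via cross-Kerr nonlinearities, Phys. Rev. Lett. 117, 080502 (2016).

\bibitem{Tian} Z. Tian and X.-W. Chen, Passive and deterministic controlled-phase gate for single-photon wavepackets based on time-reversal symmetric photon transport, arXiv:2312.10719.

\bibitem{Heuck} M. Heuck, K. Jacobs and D. R. Englund, Controlled-phase gate using dynamically coupled cavities and optical nonlinearities, arXiv:1909.05751.

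\bibitem{Duda} M. Duda and P. Kok, Photonic CZ gates based on few-photon scattering from emitter-cavity systems, arXiv:2609.26429.

\bibitem{Nielsen} K. H. Nielsen et al., Photon sorting with a quantum emitter, arXiv:2604.21758.

\bibitem{Hofmann} H. F. Hofmann and H. Nishitani, Pulse shape effects on photon-photon interactions in non-linear optical quantum gates, arXiv:0905.1576.

\bibitem{Lund} M. M. Lund, F. Yang, V. R. Christiansen, D. Kornovan and K. M{\o}lmer, Subtraction and addition of propagating photons by two-level emitters, arXiv:2404.12328.

\bibitem{Eckstein} A. Eckstein, B. Brecht and C. Silberhorn, A quantum pulse gate based on spectrally engineered sum frequency generation, Opt. Express 19, 13770 (2011).

\bibitem{Raymer} M. G. Raymer, D. V. Reddy, S. J. van Enk and C. J. McKinstrie, Time reversal of arbitrary photonic temporal modes via nonlinear optical frequency conversion, arXiv:1710.07159.

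\bibitem{Xu} S. Xu, E. Rephaeli and S. Fan, Analytic properties of two-photon scattering matrix in integrated quantum systems determined by the cluster decomposition principle, Phys. Rev. Lett. 111, 223602 (2013).

\bibitem{Stobinska} M. Stobi\'nska, G. Alber and G. Leuchs, Perfect excitation of a matter qubit by a single photon in free space, EPL 86, 14007 (2009).

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978, Chapters XII and XIII.

\bibitem{Nagy} B. Sz.-Nagy, \"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung, Acta Sci. Math. (Szeged) 10, 64--74 (1941).

\end{thebibliography}

\end{document}
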